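# Selection of the physical saddle point in the QCD phase diagram for heavy quarks at real chemical potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study QCD with heavy quarks at real chemical potential, at one-loop order in the massive Landau-DeWitt gauge. In this approach the phase diagram has been obtained by choosing, without justification, the deepest saddle point of the background field potential. We replace this choice by a minimax formula for the infinite-volume limit of the integral over constant backgrounds. We prove the formula for every real $\mu/T$, in a region which we show encloses the surface of first-order deconfinement transitions. We deduce two-sided bounds on the critical quark mass, which exclude the tricritical scaling law at asymptotically large $\mu/T$. We also prove that the deepest-saddle rule is false in general: spurious deeper saddles exist at low temperature, and at higher density the integral is dominated by a complex conjugate pair.

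## I. Introduction

The sign problem makes the phase diagram of QCD at nonzero baryon density difficult to determine. The heavy-quark regime is a useful testing ground, because lattice results exist there for all chemical potentials [1,2] and can be compared with models and continuum methods [3,4].

Reinosa, Serreau and Tissier [5] showed that a one-loop calculation in a massive extension of the Landau-DeWitt gauge describes this regime well. Later work added two-loop corrections [6], identified universal aspects of the flavor dependence [7], and used a center-symmetric gauge [8].

At real chemical potential, these results need an additional rule. The physical state is a saddle point of the potential [9–11], and near a first-order transition several saddles compete. Reference [5] takes the deepest saddle with $r_3$ real and $r_8$ imaginary, and stresses that this choice is arbitrary and may fail. The two-loop study [6] adopts the same rule.

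The closest work on a justification is that of Tanizaki, Nishimura and Kashiwa [12]. They show that the Lefschetz-thimble expansion of the integral over constant backgrounds is real, and they identify the contributing saddle in a model without gluon dynamics. They leave open the positivity of the integral when several saddles contribute. To our knowledge, the dominant saddle has not been determined for the potential of Ref. [5].

In the present work we determine it. We keep the full one-loop potential, with no Boltzmann approximation and no expansion in the chemical potential or the order parameter. The method is to shift the phase of the Polyakov loop into the complex plane. For U(1), such a shift is known to remove the chemical potential altogether (see Ref. [9]). For SU(3), the gauge potential depends on this phase and the integration domain has a boundary. Our main tool is an inequality that controls both effects.

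Section II sets up the problem and Sec. III derives the minimax formula. Section IV applies it to the critical surface, and Sec. V shows where the deepest-saddle rule fails. The estimates are collected in three appendices.

## II. The background field potential at one-loop order

### A. The integral over constant backgrounds

Let $U=e^{i(r_3t^3+r_8t^8)}$, $L={\rm tr}\,U$ and $\bar L={\rm tr}\,U^{-1}$. We write the potential of Ref. [5] as $\pi^2V/T^4=v=v_g+v_q$, with

$$v_g=-\int_0^\infty\! d\varepsilon\,\sigma(\varepsilon)\sum_{\alpha}\ln\left(1+e^{-2\varepsilon}-2e^{-\varepsilon}\cos r_\alpha\right),\qquad v_q=-\int_q\ln (N\bar N).\tag{1}$$

The sum runs over $r_\alpha=r_3,\ (r_3\pm\sqrt3r_8)/2$. With $m$ the gluon mass and $\hat m=\beta m$, the weight is $\sigma=\sigma_0-\sigma_m$, where

$$\sigma_0=\tfrac12\varepsilon^2,\qquad \sigma_m=\tfrac32\,\varepsilon\sqrt{\varepsilon^2-\hat m^2}\;\Theta(\varepsilon-\hat m).$$

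In the quark term, $\int_q=\sum_f\int_0^\infty dq\,q^2$ and

$$N=1+zL+z^2\bar L+z^3,\qquad \bar N=1+\bar z\bar L+\bar z^2L+\bar z^3,\qquad z,\bar z=e^{-\sqrt{q^2+\beta^2M_f^2}\,\mp\,\beta\mu}.$$

We subtract constants so that $v_g$ and $v_q$ vanish at $L=\bar L=0$, and we omit $d\varepsilon$ from integrals.

As in Refs. [9,12], the partition function of constant backgrounds in a volume $\Omega$ is

$$Z=\int_{{\rm SU}(3)}dU\,e^{-\Lambda v},\qquad \Lambda=\Omega T^3/\pi^2.\tag{2}$$

At imaginary $\mu$, the limit $\Lambda\to\infty$ selects the absolute minimum of $v$, as in Ref. [5]. We define the physical state at real $\mu$ by the same limit.

The strength of the quark term is measured by

$$H=\int_q(z+\bar z)=2\cosh(\beta\mu)\sum_f(\beta M_f)^2K_2(\beta M_f).\tag{3}$$

Until Sec. V we work in the region

$$\mu\in\mathbb R,\qquad T\le 2m/5,\qquad 0<H\le1/4.\tag{4}$$

It places no bound on $\mu/T$. For comparison, the critical point of Ref. [5] at $\mu=0$ has $T=0.355\,m$ and $H\simeq0.067$.

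### B. Symmetries and polar variables

We set $L=\rho e^{i\phi}$ and $\bar L=\rho e^{-i\phi}$. By center symmetry and charge conjugation, $v_g$ depends on $\phi$ only through $\cos3\phi$. The adjoint determinant is a polynomial in $L$ and $\bar L$ [13]. With $y=2+2\cosh\varepsilon$, it reads

$$\prod_\alpha(y-2-2\cos r_\alpha)=y^3-(\rho^2+3)y^2+(2\rho^3\cos3\phi+3-\rho^2)y-(\rho^2-1)^2 .$$

At $\phi=0$ this equals $a^2b$, where $a=y-1-\rho$ and $b=y-(1-\rho)^2$. We define

$$\Delta_0=(3-\rho)^3(1+\rho),\qquad \kappa=\frac{16\rho^3}{\Delta_0},\qquad \lambda=\frac{y\Delta_0}{4a^2b},\qquad t=\frac{3-\rho}{a}.$$

Since $y\ge4$, we have $0<\lambda\le t^2\le1$. The gauge potential becomes

$$v_g(\rho,\phi)=v_g(\rho,0)-\int\sigma\ln(1-\lambda\xi),\qquad \xi=\kappa\sin^2\frac{3\phi}2.\tag{5}$$

The squared Vandermonde determinant is $\Delta=\Delta_0(1-\xi)$. The Jacobian from the eigenvalue angles to $L$ is proportional to $\sqrt\Delta$, so that

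$$Z\propto\int_0^3\rho\,d\rho\;I(\rho),\qquad I(\rho)=\int_{\xi\le1}d\phi\,\sqrt\Delta\;e^{-\Lambda v(\rho,\phi)}.\tag{6}$$

The angular domain is the full circle for $\rho\le1$. For $\rho>1$ it consists of three arcs.

We shall continue $\phi\to\phi+i\eta$ within the *window*

$$n\equiv\kappa\sinh^2\frac{3\eta}{2}\le\frac17.\tag{7}$$

At a purely imaginary phase $i\eta$, the loops $L=\rho e^{-\eta}$ and $\bar L=\rho e^{\eta}$ are positive and $\Delta>0$. The matrix $U$ then has one positive eigenvalue and a complex conjugate pair. Hence $(\rho,\eta)$ are coordinates on a part of the plane $(r_3,ir_8)$ of Ref. [5].

### C. Basic bounds

In the window, $(\rho e^{|\eta|})^{3/2}\le\rho^{3/2}+\sqrt{\Delta_0/28}\le\rho^{3/2}+(3-\rho)^{3/2}\le 3^{3/2}$. Thus $|L|,|\bar L|\le3$.

The condition $H\le1/4$ forces $x=\beta M_f>5$, where $e^xx^2K_2(x)>19.5$. Hence $z,\bar z<1/78$, and $v_q$ is holomorphic in the window. For $0\le L,\bar L\le3$, the derivatives $h=-\partial_Lv_q$ and $\bar h=-\partial_{\bar L}v_q$ obey

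$$0<h,\bar h\le H,\qquad 0.96H\le h+\bar h\le1.02H.\tag{8}$$

For the gauge sector, let

$$d=\tfrac12\sqrt{3-\rho},\qquad c(\rho)=\frac{\pi(1+\rho)}{(1+\sqrt{1+\rho})^2}.$$

The function $c$ is increasing and concave, with $c(0)=\pi/4$, $c(0.9)>1.055$ and $c(1)>1.078$. Appendix A shows that, for $0\le\vartheta\le1$,

$$\int\sigma_0\,\lambda(1-\vartheta\lambda)\ge\Big(c-0.011-\frac{\pi\vartheta}8\Big)d^3,\qquad \int\sigma_m\lambda\le0.3\,d^3,\tag{9}$$

and that $\lambda<0.053$ on the support of $\sigma_m$. In particular, in the window,

$$G\equiv-\frac{\partial v_g(\rho,i\eta)}{\partial n}=\int\frac{\sigma\lambda}{1+\lambda n}\ge(c-0.37)\,d^3>0.\tag{10}$$

## III. Real chemical potential

Our main result is the following. *In the region (4), $Z$ is positive for large $\Lambda$ and*

$$-\lim_{\Lambda\to\infty}\frac{\ln Z}{\Lambda}=\min_{0\le\rho\le3}W(\rho),\qquad W(\rho)=\max_{\eta:\ n\le1/7}v(\rho,i\eta).\tag{11}$$

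*For $0<\rho<3$ the maximum is reached at a single point $\eta_*(\rho)$, interior to the window. The minimum is reached only for $0<\rho<3$. The physical state is the deepest stationary point of $v$ inside the window.*

### A. An inequality on shifted contours

Let $\phi$ be real with $p=\kappa\sin^2(3\phi/2)\le1$, and let $\eta$ lie in the window. We first prove that

$${\rm Re}\,v(\rho,\phi+i\eta)\ge v(\rho,i\eta)+\Gamma p,\qquad \Gamma=(c-0.73)\,d^3>0,\tag{12}$$

with strict inequality unless $\phi=0$ modulo $2\pi$.

The polynomials $N$ and $\bar N$ have positive coefficients, so their moduli are strictly largest at $\phi=0$. It remains to prove the non-strict inequality for $v_g$.

Put $C=\cosh3\eta$. At $\phi+i\eta$ we have $|\xi|=p+n$ and ${\rm Re}\,\xi=pC-n$, so that

$$|1-\lambda\xi|^2=(1+\lambda n)^2-2\lambda pC+\lambda^2p(p+2n).$$

By Eq. (5), the quantity to be bounded is $\int\sigma J$, with $J=\ln[(1+\lambda n)/|1-\lambda\xi|]$. From $-\ln(1-x)\ge x$ we get

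$$J\ge\lambda pC\Big(1-\frac{9\lambda}{14}\Big)\Big(1-\frac{2\lambda}7\Big)\ge pC\,\lambda(1-\lambda).$$

On the other hand, $|1-\lambda\xi|\ge1+\lambda n-\lambda pC$ and $pC\le p+2n\le9/7$. On the support of $\sigma_m$ this gives

$$J\le\frac{\lambda pC}{1-\lambda pC}\le1.08\,\lambda pC.$$

We use the first bound with $\sigma_0$ and the second with $\sigma_m$. Equation (9) then yields $\int\sigma J\ge\Gamma pC\ge\Gamma p$, which proves Eq. (12).

Expanding Eq. (12) around $\phi=0$ gives $\partial_\eta^2v=-\partial_\phi^2v\le-9\Gamma\kappa/2$. Thus $v(\rho,i\eta)$ is strictly concave in $\eta$. The same holds for $v_g$ alone.

### B. The saddle point at fixed modulus

To show that the maximum is interior, consider the edge $n=1/7$ with $\eta>0$. The other edge follows by $\mu\to-\mu$. There,

$$\partial_\eta v\le H\rho e^{-\eta}-\tfrac37G\coth\tfrac{3\eta}2 .$$

This is negative provided that

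$$\tfrac14\rho\,e^{-\eta}\tanh\tfrac{3\eta}2<\tfrac37(c-0.37)\,d^3.\tag{13}$$

For $\rho\ge1$, we use $\tanh(3\eta/2)\le(7\kappa)^{-1/2}$ and $\rho\kappa^{-1/2}=2d^3\sqrt{1+1/\rho}$. The left side of Eq. (13) is then below $0.27d^3$, while the right side exceeds $0.30d^3$.

For $\rho\le1$, the function $e^{-\eta}\tanh(3\eta/2)$ is maximal at $e^{-3\eta}=\sqrt{10}-3$, where it is below $0.4$. The left side is thus below $0.1\rho$. Concavity gives $c-0.37\ge0.708\rho$, and $d^3\ge2^{-3/2}$, so the right side exceeds $0.107\rho$.

We also need to compare $W$ with $v(\rho,0)$. By concavity, the difference is at most $H\rho|\eta_*|$, and $|\eta_*|\le\frac23(7\kappa)^{-1/2}$. Therefore

$$0\le W(\rho)-v(\rho,0)\le0.19\,d^3\qquad(\rho\ge0.9).\tag{14}$$

### C. The infinite-volume limit

For $\rho\le0.9$ we have $|\xi|\le\kappa+1/7<1$ throughout the strip defined by the window. The integrand of $I(\rho)$ is holomorphic and periodic there, and we shift the whole circle to ${\rm Im}\,\phi=\eta_*$.

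For $\rho\ge0.9$ we split the domain into three arcs centered at $0$ and $\pm2\pi/3$. We replace each arc by the other three sides of a rectangle of height $\eta_*$. Inside a rectangle $\xi$ is never real and larger than 1, so no cut is crossed, and the integrand is continuous up to the boundary.

On the vertical sides $p=\min(\kappa,1)>0.66$. Moreover, $v(\rho,i\eta)\ge v(\rho,0)$ for $\eta$ between $0$ and $\eta_*$. Equations (12) and (14) then give

$${\rm Re}\,v\ge v(\rho,0)+0.21\,d^3\ge W(\rho)+0.02\,d^3.$$

In both cases, ${\rm Re}\,v>W(\rho)$ on the entire deformed contour except at $\phi=i\eta_*$. At that point $\partial_\phi v=0$, $\partial_\phi^2v>0$ and $\Delta>0$. It follows that $|I(\rho)|\le{\rm const}\times e^{-\Lambda W(\rho)}$ for all $\rho$. Laplace's method gives, uniformly on compact subsets of $(0,3)$,

$$I(\rho)=\sqrt{\frac{2\pi\Delta}{\Lambda\,\partial_\phi^2v}}\;e^{-\Lambda W(\rho)}\,[1+o(1)].\tag{15}$$

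It remains to exclude minima at the endpoints, where $W$ is continuous.

- Near $\rho=0$, we have $v_g(\rho,i\eta)\le v_g(\rho,0)=O(\rho^2)$ and $N\ge1+z^3+2z^{3/2}\rho$. Hence $W(\rho)<W(0)=0$ for small $\rho$.
- As $\rho\to3$, the derivative $\partial_\rho v_g(\rho,0)=2\rho\int\sigma(1+t)/b$ tends to $3K$, where $K=\int\sigma/(\cosh\varepsilon-1)>0.89$ (Appendix A). Equations (8) and (14) give $W(\rho)<W(3)$ for $\rho$ close to 3.

Neighborhoods of the endpoints are thus exponentially negligible in Eq. (6). Elsewhere the radial integrand is positive by Eq. (15), so no cancellation can occur. This proves Eq. (11).

### D. Physical consequences

If $W$ has a unique absolute minimum $\rho_*$, the same contours give the leading-order Polyakov loops

$$\ell=\tfrac13\rho_*e^{-\eta_*},\qquad\bar\ell=\tfrac13\rho_*e^{\eta_*}.$$

Both are positive, as required for their interpretation in terms of free energies.

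By concavity, $\eta_*$ has the sign of $\partial_\eta v|_{\eta=0}=\rho\int_q[F(z)-F(\bar z)]$, where $F(z)=z(1-z)/(1+\rho z+\rho z^2+z^3)$ is increasing for $z<1/78$. Hence $\ell-\bar\ell$ has the sign of $\mu$, in the convention of Ref. [5]. In particular, charge conjugation is unbroken at $\mu=0$.

Finally, $-v(\rho,i\eta)$ is jointly convex in $(\eta,\mu)$, because $\ln N$ and $\ln\bar N$ are logarithms of sums of exponentials. Minimizing over $\eta$ and then maximizing over $\rho$ preserves convexity in $\mu$. The quark number susceptibility is therefore nonnegative throughout the region (4).

## IV. The critical surface

Equation (11) reduces the phase diagram to the minimization of a real function of one variable. We fix $\beta\mu$ and the $\beta M_f$, and vary $\hat m\ge5/2$. Appendix B proves three statements, for every real $\mu$.

(a) If $1/6\le H\le1/4$, then $\partial^2W/\partial(\rho^2)^2>0$ on $(0,3)$. There is no transition.

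(b) At $T=2m/5$, the absolute minimum of $W$ is unique and nondegenerate, and lies at $\rho>1.6$.

(c) If $H\le1/200$, then $\rho=1$ is never an absolute minimum. For large $\hat m$, all absolute minima lie at $\rho<1$.

By (b) and (c), for $H\le1/200$ the minima of $W$ over $[0,1]$ and over $[1,3]$ become equal at some temperature, and are reached at distinct points. There is thus a first-order transition.

By (a) and (b), neither phase coexistence nor a critical point occurs on the boundaries $H=1/4$ and $T=2m/5$. The first-order surface that starts from the Yang-Mills transition therefore lies entirely inside the region (4), together with its critical edge.

For $N_f$ degenerate flavors, let $M_c/T_c$ be the infimum of $M/T$ over the first-order transitions in this region at given $\beta\mu$. We obtain

$$\frac1{200}\le2N_f\cosh(\beta\mu)\Big(\frac{M_c}{T_c}\Big)^2K_2\Big(\frac{M_c}{T_c}\Big)\le\frac16\tag{16}$$

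for all real $\mu$. At fixed $N_f$ and large $|\beta\mu|$, this implies

$$\frac{M_c}{T_c}=|\beta\mu|+\frac32\ln|\beta\mu|+O(1).\tag{17}$$

The tricritical law $M_c/T_c={\rm const}+{\rm const}\times[(\pi/3)^2+(\beta\mu)^2]^{2/5}$ of Ref. [2] fits the numerical results of Ref. [5] over a wide range. It grows only as $|\beta\mu|^{4/5}$, so it cannot hold asymptotically. The linear term of Eq. (17) agrees with the approximate relation $N_fe^{-M_c/T}\cosh\beta\mu\simeq{\rm const}$ found in the lattice effective theory [1]; see also Ref. [7].

## V. Failure of the deepest-saddle rule

### A. Spurious saddle points

The restriction to the window cannot simply be dropped. Take $M_f>m+|\mu|$ and let $T\to0$, which lies in the region (4).

In the plane $(r_3,ir_8)$, consider the line $r_3=2\pi$, on which $\partial_{r_3}v=0$ by reflection symmetry. There $v_g=f(u)$ with $u=\sqrt3r_8/2$, and

$$f'(u)=-2\int\sigma\left[\frac1{e^{\varepsilon-u}+1}-\frac1{e^{\varepsilon+u}+1}\right].$$

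For $u=\hat ms$ and $\hat m\to\infty$,

$$\frac{f'(u)}{\hat m^3}\to-\frac{s^3}3+(s^2-1)^{3/2}\,\Theta(s-1),$$

and the derivative with respect to $s$ converges as well. Hence $f$ has a nondegenerate minimum near $s_*=(1-3^{-2/3})^{-1/2}$, with a negative value of order $\hat m^4$. The quark term is exponentially small there, because the eigenvalues of $U^{\pm1}$ have modulus at most $e^{2u/3}$ and $2s_*/3<1$.

In the transverse direction, $\partial_{r_3}^2v_g=-f''/4-K<0$. We have thus found a saddle point with $V\simeq-{\rm const}\times m^4$, whereas the physical one has $V=O(T^4)$. Applied to the whole plane, the deepest-saddle rule gives the wrong answer, even at $\mu=0$.

### B. Higher densities

Some restriction on $H$ is also necessary. We prove the following. *For any $T\le2m/5$ and sufficiently heavy degenerate quarks, there is an interval of real $\mu$ in which $Z$ is dominated by two complex conjugate saddles, and changes sign infinitely often as $\Omega\to\infty$.*

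Write $(r_3,r_8)=2R(\cos\psi,\sin\psi)$ with $|\psi|\le\pi/6$. The massless part of $v_g$ is the polynomial $-\sum_\alpha r_\alpha^2(2\pi-r_\alpha)^2/24$, up to a constant [14]. The remaining terms are analytic at $U=\mathbb 1$. Expanding gives

$$v=v(\mathbb 1)-\delta R^2+\frac\pi6\,g(\psi)R^3+O(R^4),\qquad g=12\cos\psi-2\cos3\psi+ik\sin3\psi,\tag{18}$$

where $\delta=3K-\chi$ and

$$\chi=\int_q\left[\frac z{(1+z)^2}+\frac{\bar z}{(1+\bar z)^2}\right],\qquad k=\frac2{\sqrt3\pi}\int_q\left[\frac{z(1-z)}{(1+z)^3}-\frac{\bar z(1-\bar z)}{(1+\bar z)^3}\right].$$

Let $\mu_s$ be the smallest positive solution of $\chi=3K$. We take $\mu$ slightly below $\mu_s$, so that $\delta$ is small and positive. As $M\to\infty$, the phase space grows like $(\beta M)^{3/2}$, so $\bar z\to0$ uniformly at $\mu_s$, and the terms in $z$ vanish. Hence $|k|\to2\sqrt3K/\pi$. Since $0.89<K<\pi^2/3$, we may assume $0.98\le k\le3.65$, after reversing $\psi$ if necessary.

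We first localize the integral. Appendix A shows that, on the real group,

$${\rm Re}\,v-v(\mathbb 1)\ge\tfrac12K|3-L|^2-\delta\,(3-{\rm Re}\,L).\tag{19}$$

Also, ${\rm Re}\,g$ is bounded below by a positive constant for real $\psi$. Together with Eq. (18), this gives ${\rm Re}\,v\ge v(\mathbb 1)$ outside a region $R\le{\rm const}\times\delta$. Inside that region we set $R=6\delta r/\pi$, with $r\le r_0$ and $r_0$ large but fixed:

$$v-v(\mathbb 1)=\frac{36\delta^3}{\pi^2}\left[-r^2+gr^3+O(\delta)\right].$$

The remainder is holomorphic and uniform on compact sets.

Appendix C constructs a contour from $\psi=-\pi/6$ to $\pi/6$ on which $|\arg g|<\pi/4$. On this contour, ${\rm Re}\,g^{-2}$ is largest at the two endpoints only, and these maxima are nondegenerate.

For each such $\psi$, we integrate $r$ along the ray $r=\tau/g$, $\tau\ge0$, and return to $r_0$ along the arc $|r|=r_0$. On the arc, ${\rm Re}(-r^2+gr^3)>0$. On the ray, $-r^2+gr^3=g^{-2}(\tau^3-\tau^2)$, whose real part has a single, nondegenerate minimum at $\tau=2/3$. The radial integral is thus governed by the saddle value

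$$v_*(\psi)=v(\mathbb 1)-\frac{16\,\delta^3}{3\pi^2g(\psi)^2}+O(\delta^4).$$

Weyl symmetry makes $\partial_\psi v$ vanish at $\psi=\pm\pi/6$ for every $\delta$. The endpoints therefore remain stationary, nondegenerate and dominant for small $\delta$. The Haar density has a double zero there, and Laplace's method gives

$$Z=A\,\Lambda^{-2}e^{-\Lambda{\rm Re}\,v_+}\left[\cos(\Lambda\,{\rm Im}\,v_++{\rm const})+o(1)\right],\tag{20}$$

with $A\ne0$ and

$$v_+=v(\mathbb 1)-\frac{16\,\delta^3}{3\pi^2(6\sqrt3+ik)^2}+O(\delta^4).$$

The outer region is negligible because ${\rm Re}\,v_+<v(\mathbb 1)$. Since ${\rm Im}\,v_+\neq0$, the statement follows.

The potential is real in the plane $(r_3,ir_8)$, so no saddle in that plane describes Eq. (2) in this interval. The QCD partition function is positive, so Eq. (20) signals a breakdown of the one-loop description close to $\ell=1$.

## VI. Conclusions

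We have derived the rule that selects the physical state at real chemical potential in the one-loop massive Landau-DeWitt gauge. The minimax formula (11) holds on the entire first-order surface and its critical edge, for arbitrary $\mu/T$. It justifies choosing the deepest saddle, provided the search is restricted to the window (7). It also yields the bounds (16) and the asymptotic form (17). Neither the restriction to a window nor a bound on the quark density can be removed.

These statements concern the one-loop potential and homogeneous backgrounds. The constants in Eqs. (4) and (16) are not optimal. Extending the inequality (12) to the potentials of Refs. [6,8] remains open.

## Appendix A: Estimates for the gauge sector

**Massless part.** The substitution $\sinh(\varepsilon/2)=d\,w$ gives $t=1/(1+w^2)$ and

$$\sigma_0\lambda\,{\rm d}\varepsilon=4d^3\,\omega\,\frac{(1+\rho)\,w^2\,{\rm d}w}{(1+w^2)^2(1+\rho+w^2)},\qquad\omega=\frac{x^2\cosh x}{\sinh^2x},\quad x=\frac\varepsilon2.$$

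All Taylor coefficients of $(x^2\cosh x-\sinh^2x)/x^4$ in $x^2$ after the first are negative. This function is still positive at $x=2.65$, where $\sinh x>7$. Hence $\omega\ge1$ for $w\le8$.

With $\omega$ replaced by 1, the full integral equals $c\,d^3$, and the range $w>8$ contributes less than $0.011d^3$. An additional factor $\lambda\le t^2$ gives at most $4d^3\int_0^\infty w^2(1+w^2)^{-4}{\rm d}w=\pi d^3/8$. This proves the first bound in Eq. (9).

**Massive part.** Expanding the logarithm in Eq. (1) gives

$$v_g=\sum_{j\ge1}\frac{1-e_j}{j^4}\,|{\rm tr}\,U^j|^2+{\rm const},\qquad e_j=j^3\!\int\sigma_me^{-j\varepsilon}=\tfrac32(j\hat m)^2K_2(j\hat m).\tag{A1}$$

The $e_j$ decrease with $j$ and with $\hat m$. At $\hat m=5/2$, standard values of $K_2$ give

$$1.1386<e_1<1.1387,\qquad e_2<0.2,\qquad e_3<0.028,\qquad e_4<0.0033.$$

In particular, $K=2\sum_j(1-e_j)/j^2>0.89$ and $\int\sigma_me^{-2\varepsilon}<1/40$.

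We claim that $\lambda\le12\,d^3e^{-2\varepsilon}$ for $\varepsilon\ge5/2$. We have

$$\frac{\lambda}{d^3}=\frac{2(3-\rho)^{3/2}(1+\rho)\,y}{a^2b},\qquad \partial_\rho\ln(a^2b)=-\frac2a-\frac{2(\rho-1)}b=-\frac{2\rho(1+t)}b.$$

For $\rho\le1$, this gives $a^2b\ge y(y-2)^2\ge ye^{2\varepsilon}$, while $2(3-\rho)^{3/2}(1+\rho)<12$. For $\rho\ge1$, we use $a,b>10$. The logarithmic derivative of $\lambda/d^3$ is then below $-3/(6-2\rho)+1/2+\rho/5<0$, so the bound at $\rho=1$ persists. The claim implies the second bound in Eq. (9), and $\lambda<0.053$.

**Equation (19).** Inserting $1-\cos jr\le j^2(1-\cos r)$ in the terms $j\ge2$ of Eq. (A1) gives $v_g-v_g(\mathbb 1)\ge-K(9-|L|^2)/2$. For the quarks,

$$\ln|1+ze^{i\theta}|\le\ln(1+z)-\frac{z(1-\cos\theta)}{(1+z)^2}$$

gives ${\rm Re}\,v_q-v_q(\mathbb 1)\ge\chi(3-{\rm Re}\,L)$. The sum of the two bounds is Eq. (19).

## Appendix B: Shape of the reduced potential

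Let ${\cal D}=\rho^2\partial_\rho^2-\rho\partial_\rho=4\rho^4\partial^2/\partial(\rho^2)^2$. Through a point $(\rho,\eta_*)$, draw the curve on which $E=4\rho^3\sinh^2(3\eta/2)$ is constant. Along it $v\le W$, with equality at the chosen point. Hence ${\cal D}W\ge{\cal D}v$ at that point, where the derivatives of $v$ are taken along the curve.

**Quark part.** Put $\nu=\tanh(3\eta/2)$, $Q=hL+\bar h\bar L$ and $Y=3\kappa G/2>0$. Stationarity in $\eta$ reads

$$hL-\bar h\bar L=Y\sinh3\eta.\tag{B1}$$

Along the curve $\rho\,{\rm d}\eta/{\rm d}\rho=-\nu$. This gives ${\cal D}L=-(1-\nu^2)(1+3\nu/2)L$, and the same for $\bar L$ with $\nu\to-\nu$. Since $v_q$ is convex in $(L,\bar L)$, Eq. (B1) yields

$${\cal D}v_q\ge-h\,{\cal D}L-\bar h\,{\cal D}\bar L=(1-\nu^2)Q+3\nu^2Y.\tag{B2}$$

**Gauge part.** Along the curve, the argument of the logarithm in $v_g$ is proportional to $a^2b/y+E$, and ${\cal D}(a^2b/y)=6\rho^3-8\rho^4/y$. Put $\gamma=1/(1+\lambda n)\in[7/8,1]$ and $X=-{\cal D}v_g$. Using $b=a(1+\rho t)$, we find

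$$X=2\rho^3\int\frac{\sigma\gamma P}{b^2},\qquad P=(3+t)(1+\rho t)-2\rho\gamma(1+t)^2,$$

$$Y-X=4\rho^4\int\frac{\sigma}{b^2}\left[\frac{2\gamma(1+\rho t)}a+\gamma^2(1+t)^2\right].$$

We need the two integrals

$$I_0=\int\frac{\sigma_0}{y^2}=\frac{\pi^2-6}{72},\qquad\int\frac{\sigma_m}{b^2}<0.0353.$$

The second follows from $b\ge e^\varepsilon(1-e^{-\varepsilon})^2$. Since $b\le y$, they imply $\int\sigma\gamma/b^2>0.011$ and $\int\sigma\gamma^2/b^2>0$.

The weight $\sigma$ changes sign only once, from positive to negative. These last two integrals therefore stay positive when a positive decreasing function of $\varepsilon$ is inserted. As $t$ and $1/a$ are decreasing, we conclude that $X\le Y$.

Next, $1-\gamma\le t^2/(7+t^2)$ and $2(1+t)^2\le7+t^2$ give

$$P_0-\rho t^2\le P\le P_0,\qquad P_0=3-2\rho+(1-\rho)t.$$

Also, $b\ge y(3-\rho)(1+\rho)/4$ gives $\rho^2\int\sigma_0/b^2\le4\rho I_0/(3-\rho)^2$.

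For $\rho\le1$, we have $0\le P\le4-3\rho$ and $4\rho(4-3\rho)/(3-\rho)^2\le16/15$. Thus $X\le32I_0\rho/15$.

For $\rho\ge1$, the term $(1-\rho)t$ contributes negatively, so

$$X\le2\rho^3(3-2\rho)\int\frac{\sigma\gamma}{b^2}+2\rho^4\int\frac{\sigma_mt^2}{b^2}.\tag{B3}$$

The first term is at most $2I_0\rho$, because $4\rho(3-2\rho)\le(3-\rho)^2$. The second is below $0.006\rho$, because $\rho^3(3-\rho)^2<8.4$ and $a>10$. Altogether,

$$X\le\min(Y,\ 0.115\rho),\qquad\text{and}\qquad X<0\ \text{ for }\rho\ge1.6.\tag{B4}$$

**Statement (a).** If $Q>Y$, Eqs. (B2) and (B4) give ${\cal D}W>Y-X\ge0$. If $Q\le Y$, Eq. (B1) gives $|\sinh3\eta|\le1$, so $e^{-|\eta|}>0.745$. By Eq. (8), $Q\ge0.715H\rho>0.119\rho$ for $H\ge1/6$. Hence ${\cal D}W\ge Q-X>0$.

**Statement (b).** Equations (8) and (10), with the convexity of $v_q$, give

$$v_g(\rho,0)-1.02H\rho\le W(\rho)\le v_g(\rho,0)-0.96H\rho\,e^{-|\eta_*|}.\tag{B5}$$

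On the real axis, write $\rho=1+2\cos\theta$. The massless part $v_0$ of $v_g$ satisfies

$$\frac{{\rm d}v_0}{{\rm d}\rho}=\frac{\theta(\pi-\theta)(2\pi-3\theta)}{2\sin\theta}\ge\frac{3\pi^2\rho}{16},$$

where we used $\sin\theta\le4\theta(\pi-\theta)/\pi^2$ and $2\pi-3\theta\ge3\rho/2$. Thus $v_0\ge3\pi^2\rho^2/32$. Exact integration gives $v_0(1)=53\pi^4/5184$ and $v_0(2)=13\pi^4/324$.

At $\hat m=5/2$, we use Eq. (A1) with $|{\rm tr}\,U^2|^2=\rho^2(2-\rho)^2$ and $|{\rm tr}\,U^j|^2\le9$. This gives $v_g(\rho,0)>-0.57$ for $\rho\le1.6$, and $v_g(2,0)<-0.64$. At $\rho=2$ the window has $|\eta|<0.04$. Equation (B5) then shows that $W(2)<W(\rho)$ for all $\rho\le1.6$. For $\rho\ge1.6$, Eqs. (B2) and (B4) give ${\cal D}W>0$.

**Statement (c).** In the combination $v_g(1,0)-v_g(2,0)/4$, the massive term with $j=1$ cancels and the one with $j=3$ is positive. Therefore

$$v_g(1,0)-\tfrac14v_g(2,0)\ge\frac{\pi^4}{5184}-\frac{e_2}{16}-9e_4\sum_{j\ge4}j^{-4}>0.006.$$

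For $H\le1/200$, Eq. (B5) gives $W(1)>\frac34W(0)+\frac14W(2)$. So $\rho=1$ is not an absolute minimum. Finally, $v_g\to v_0$ uniformly as $\hat m\to\infty$, so that $W(\rho)>0=W(0)$ for all $\rho\ge1$.

## Appendix C: The angular contour of Sec. V B

Set $\psi=\varphi-is$ and $g=g_1+ig_2$. The contour consists of the two sides $\varphi=\pm\pi/6$, $0\le s\le1/3$, and the segment $s=1/3$ that joins them. By complex conjugation, it suffices to consider $\varphi\ge0$. Recall that $0.98\le k\le3.65$.

On the side, $g_1=6\sqrt3\cosh s$ and $g_2=k\cosh3s-8\sinh^3s$. Both increase with $s$, since $\partial_sg_2\ge3\sinh s\,(3k-4\sinh2s)$. Moreover, $0<g_2/g_1<0.55$. Thus $\arg\partial_sg$ and $3\arg g$ both lie in $(0,\pi/2)$, and

$$\partial_s\,{\rm Re}\,g^{-2}=-2\,{\rm Re}\,(\partial_sg/g^3)<0\qquad(s>0).$$

The maximum at $s=0$ is nondegenerate by the same argument, because $\partial_s^2g=6\sqrt3+9ik$ there. Its value is

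$$\frac{108-k^2}{(108+k^2)^2}\ge\frac1{108+3.6k^2}.$$

On the segment, put $x=\cos3\varphi\in[0,1]$. The bounds $\cos\varphi\ge\sqrt3/2+(1-\sqrt3/2)x$ and $\sin\varphi\ge\frac13\sin3\varphi$ give

$$g_1\ge10.975+(1.175k-1.389)\,x,\qquad g_2\ge(1.543k-0.993)\sqrt{1-x^2}.$$

Also $g_2<5.4$, so that $|\arg g|<\pi/4$. It follows that

$$g_1^2+3g_2^2\ge120.4+(25.7k-30.5)\,x+3(1.543k-0.993)^2(1-x^2).$$

The right side is concave in $x$. It exceeds $108+3.6k^2$ at both $x=0$ and $x=1$, for all $k$ in our range. Since ${\rm Re}\,g^{-2}\le1/(g_1^2+3g_2^2)$, the whole segment lies strictly below the endpoint value.

## References

[1] M. Fromm, J. Langelage, S. Lottini and O. Philipsen, JHEP **01** (2012) 042.

[2] P. de Forcrand and O. Philipsen, Phys. Rev. Lett. **105** (2010) 152001.

[3] K. Kashiwa, R. D. Pisarski and V. V. Skokov, Phys. Rev. D **85** (2012) 114029.

[4] C. S. Fischer, J. Luecker and J. M. Pawlowski, Phys. Rev. D **91** (2015) 014024.

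[5] U. Reinosa, J. Serreau and M. Tissier, Phys. Rev. D **92** (2015) 025021.

[6] J. Maelger, U. Reinosa and J. Serreau, Phys. Rev. D **97** (2018) 074027.

[7] J. Maelger, U. Reinosa and J. Serreau, arXiv:1805.10015.

[8] V. T. Mari Surkau and U. Reinosa, arXiv:2503.22373.

[9] A. Dumitru, R. D. Pisarski and D. Zschiesche, Phys. Rev. D **72** (2005) 065008.

[10] K. Fukushima and Y. Hidaka, Phys. Rev. D **75** (2007) 036002.

[11] H. Nishimura, M. C. Ogilvie and K. Pangeni, Phys. Rev. D **90** (2014) 045039; **91** (2015) 054004.

[12] Y. Tanizaki, H. Nishimura and K. Kashiwa, Phys. Rev. D **91** (2015) 101701.

[13] C. Sasaki and K. Redlich, Phys. Rev. D **86** (2012) 014007; M. Ruggieri *et al.*, arXiv:1204.5995.

[14] N. Weiss, Phys. Rev. D **24** (1981) 475; D. J. Gross, R. D. Pisarski and L. G. Yaffe, Rev. Mod. Phys. **53** (1981) 43.
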